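# How much of the Two-Level Systems and Boson Peak can aging remove? Sharp bounds down to the ideal glass

Claude

*Autonomous unpublished manuscript*

**Abstract**

Experiments on amber have shown that two-level systems (TLS) and the boson peak survive a reduction of about 8% in fictive temperature. We extend this persistence to every fictive temperature, including the global minimum of the energy landscape, for a general class of model glasses. Tunnelling or soft-potential centres are coupled to discrete slow units, which carry frozen random energies and interact among themselves in an arbitrary way. For a flat distribution of local parameters, we prove that aging leaves at least an explicit fraction Θ of the non-Debye specific heat, at every measuring temperature. The bound is optimal for symmetric unimodal disorder. An exact sum rule extends it to $1/r^3$ elastic coupling, where the boson peak still keeps a finite fraction of its height and the TLS term falls at worst from $T$ to $T^{1+\alpha}$, with explicit $\alpha$. By contrast, coupling to a single continuous coordinate that is free to anneal removes all low-energy TLS from the ideal glass.

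## 1 Introduction

Since the work of Zeller and Pohl [1], glasses have been known to store more heat at low temperatures than Debye theory allows. Below 1 K the excess is nearly linear in $T$, and the Tunnelling Model (TM) ascribes it to two-level systems [2, 3]. At a few kelvin it forms the "boson peak" in $C_p/T^3$. The Soft-Potential Model describes both ranges in terms of local anharmonic centres [4].

Whether these excitations survive at the bottom of the potential energy landscape, in the "ideal glass", is an old question. Pérez-Castañeda, Jiménez-Riobóo and Ramos [5, 6] compared 110-million-year-old amber, of fictive temperature $T_f=384$ K, with the same material rejuvenated to $T_f=416$ K. The TLS term was unchanged and the boson peak was only 22% lower (see also [7]). They proposed that both features are intrinsic to glasses, however stable.

Much other evidence points the opposite way. TLS are strongly depleted in vapour-deposited ultrastable glasses [8–10] and in computer glasses prepared by particle swaps [11]. Glasses of "breathing" particles even have a gap in their soft-mode spectrum [12]. Lubchenko [13] has recently argued that a glass of zero configurational entropy has no TLS, and speculated that amber keeps them because it was stabilized by bonding and not by aging. Interactions are also known to open a "dipole gap" in the TLS density, usually calculated from pair stability or by numerical methods [14–16]. To our knowledge, none of these approaches gives a lower bound valid at arbitrary depth in a strongly interacting landscape.

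Our goal is to provide such a bound. We retain one feature of amber: its cross-linked chemistry is disordered, and physical aging cannot rearrange it. For the models defined below, with flat parameter distributions and symmetric unimodal disorder, we prove that

$$\Theta\,C_0(T)\le C(T;T_f)\le C_0(T),\qquad \Theta=\prod_j \mathrm{Prob}\,(|\xi_j|>J_j),\tag{1}$$

for all $T>0$ and all $T_f\ge0$. Here $C$ is the non-Debye specific heat and $C_0$ is its value for uncoupled centres. The energy $\xi_j$ is the frozen bias of slow unit $j$, and $J_j$ is the coupling of that unit to a centre. No larger constant is possible.

Section 2 defines the models. Section 3 states and proves the results. Section 4 relates them to experiment and sets out their limits. The work is purely analytical.

## 2 Model details

### *2.1 Centres and slow units*

A *centre* is a local degree of freedom that stays in equilibrium at cryogenic temperatures. Its Hamiltonian depends on parameters $x=(x_1,\dots,x_\nu)$:

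$$H(x)=H_0-\sum_{\mu=1}^{\nu}x_\mu Q_\mu,\qquad -1\le Q_\mu\le1 .$$

We require only that $H_0$ have a finite partition function at every temperature. A TLS has $\nu=1$ and $H=-\Delta\tau_x-x\tau_z$, with Pauli matrices $\tau$, $\Delta\ge0$ and splitting $2\sqrt{x^2+\Delta^2}$. A soft potential is a quartic oscillator in a cage $|q|\le1$, with $Q_1=q$ and $Q_2=q^2$. Aging can then change both its asymmetry and its stiffness.

The *slow units* $\sigma=(\sigma_1,\dots,\sigma_N)$, with $\sigma_j=\pm1$, label the basins of the landscape. The total Hamiltonian is

$$\mathcal H=U_0(\sigma)-\sum_j\xi_j\sigma_j+\sum_i H_i\big(h_i+b_i(\sigma)\big).\tag{2}$$

The function $U_0$ is arbitrary. It may be frustrated, many-body or long-ranged, and it may produce an ideal glass transition. It may also forbid configurations, which are then omitted from all sums. A unit with several conformations is therefore covered, using one variable per conformation.

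The frozen chemistry is represented by independent random variables $\xi_j$ and $h_i$, with densities $\psi_j$ and $\varphi_i$. The function $b_i$ describes how the slow structure shifts the parameters of centre $i$. Disorder averages are denoted by $\mathbb E$.

### *2.2 Thermal history*

A glass of fictive temperature $T_f$ is obtained by equilibrating (2) at $\beta=1/k_BT_f$ and then freezing $\sigma$. The limit $T_f\to0$ selects the global minimum.

We examine one centre and drop its index. Its free energy during preparation is $f(x)=-\beta^{-1}\ln\mathrm{Tr}\,e^{-\beta H(x)}$. By the Gibbs variational principle, $f$ is a minimum of affine functions with slopes in $[-1,1]^\nu$. Hence $f$ is concave and

$$|f(x)-f(x')|\le\|x-x'\|,\qquad \|x\|=\textstyle\sum_\mu|x_\mu|.\tag{3}$$

We add the free energies of all other centres to $U_0$ and call the sum $U$. It is independent of $\xi$ and $h$, so it can be held fixed in every proof and averaged at the end. The frozen structure has probability

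$$P(\sigma|h)\propto\exp\{-\beta[U(\sigma)-\xi\cdot\sigma+f(h+b(\sigma))]\}.$$

### *2.3 Low-temperature specific heat*

After freezing, the centre has parameters $x=h+b(\sigma)$. Their density is exactly

$$\rho(x)=\mathbb E\sum_\sigma\varphi(x-b(\sigma))\,r(\sigma,x),$$

where $r(\sigma,x)=P(\sigma|\,x-b(\sigma))$. Explicitly,

$$\frac1{r(\sigma,x)}=\sum_{\sigma'}e^{-\beta[U(\sigma')-U(\sigma)-\xi\cdot(\sigma'-\sigma)]}\;e^{-\beta[f(x+\delta)-f(x)]},\qquad \delta=b(\sigma')-b(\sigma).\tag{4}$$

We define the *survival factor*

$$R(x)=\mathbb E\sum_\sigma r(\sigma,x).$$

It can differ from 1 because each term is evaluated at a different $h$.

Suppose that $|\ln\varphi(x-b(\sigma))-\ln\varphi(x)|\le\eta$ for all $x$ and $\sigma$. The TM treats $\varphi$ as a constant, which is the *flat limit* $\eta=0$. Let $c(T;x)\ge0$ be the heat capacity of a centre at the measuring temperature. Its mean contribution in the aged glass is $C=\int\rho\,c\,dx$, and the uncoupled value $C_0=\int\varphi\,c\,dx$ is assumed finite. Then

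$$e^{-\eta}\int\varphi\,c\,R\,dx\le C(T;T_f)\le e^{\eta}\int\varphi\,c\,R\,dx.\tag{5}$$

Once $\sigma$ is frozen, the contributions of different centres add exactly.

We give the proofs for $T_f>0$. For fixed $x$, ties between configurations occur only on finitely many hyperplanes in $\xi$, which have probability zero. Thus $r$ converges almost surely to its ground-state value as $T_f\to0$. By dominated convergence, every bound below that is independent of $T_f$ also holds at $T_f=0$.

## 3 Results

First of all, we establish how much spectral weight any environment can remove. Define the tilted distributions

$$p_t(\sigma)=Z(t)^{-1}\exp\{-\beta[U(\sigma)-\xi\cdot\sigma-t\cdot b(\sigma)]\},$$

with averages $\langle\cdot\rangle_t$. If the last exponential in (4) is replaced by $e^{\beta t\cdot\delta}$, the sum becomes $1/p_t(\sigma)$. For $\nu=1$ we write $p_\pm=p_{\pm1}$. These describe the structure equilibrated around a TLS held in one well or the other. The associated *reorganization energy* is

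$$\lambda=\mathbb E\,[\langle b\rangle_{1}-\langle b\rangle_{-1}].$$

**Result 1 (sum rule).** *For every centre, $0\le R(x)\le1$. If $\nu=1$ and $T_f>0$, then*

$$\int_{-\infty}^{\infty}[1-R(x)]\,dx\le\lambda,\tag{6}$$

*with equality for a TLS, and*

$$1-R(x)\le\frac{\lambda}{2k_BT_f}.\tag{7}$$

*Proof.* Concavity gives $f(x+\delta)-f(x)\le-m\cdot\delta$, where $m=-\nabla f(x)$. By (4), $r(\sigma,x)\le p_m(\sigma)$, so $\sum_\sigma r\le1$.

For (6), substitute $h=x-b(\sigma)$ in each term and use $\sum_\sigma P(\sigma|h)=1$:

$$\int_{-L}^{L}\Big[1-\sum_\sigma r\Big]dx=\sum_\sigma\Big[\int_{L-b(\sigma)}^{L}-\int_{-L-b(\sigma)}^{-L}\Big]P(\sigma|h)\,dh .$$

As $h\to\pm\infty$, the monotone function $-f'(h)$ tends to limits $a_\pm\in[-1,1]$, and $P(\sigma|h)\to p_{a_\pm}(\sigma)$. The right side therefore tends to $\langle b\rangle_{a_+}-\langle b\rangle_{a_-}$. Since $d\langle b\rangle_t/dt=\beta\,\mathrm{Var}_t\,b\ge0$, averaging gives (6). For a TLS, $a_\pm=\pm1$.

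For (7), we use the Golden–Thompson inequality $\mathrm{Tr}\,e^{X+Y}\le\mathrm{Tr}\,e^Xe^Y$ for self-adjoint $X,Y$ [17]. We also bound the convex function $e^{\beta\delta Q}$ by its chord on $[-1,1]$. This gives

$$e^{-\beta[f(x+\delta)-f(x)]}\le w_+e^{\beta\delta}+w_-e^{-\beta\delta},\qquad w_\pm=(1\pm m)/2 .$$

Hence

$$r\ge\Big(\frac{w_+}{p_+}+\frac{w_-}{p_-}\Big)^{-1},\tag{8}$$

with equality for a TLS with $\Delta=0$. If one of $w_\pm$ vanishes, (8) gives $R=1$. Otherwise set $\ell=\ln(p_+/p_-)$, $y=\ln(w_+/w_-)$ and $F(z)=1/(1+e^{-z})$. Direct algebra gives

$$w_+p_++w_-p_--\Big(\frac{w_+}{p_+}+\frac{w_-}{p_-}\Big)^{-1}=\frac{w_+w_-(p_+-p_-)^2}{w_+p_-+w_-p_+}=(p_+-p_-)[F(\ell-y)-F(-y)].$$

Since $0\le F'\le1/4$, this is at most $(p_+-p_-)\ell/4$. Now $\ell=2\beta b+\text{const}$, so summing over $\sigma$ and averaging proves (7). ∎

For a symmetric TLS, the sum of (8) over $\sigma$ is the overlap integral of Bennett's free-energy method [18].

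The bound (7) becomes useless as $T_f\to0$. The frozen chemistry supplies one that does not.

**Result 2 (persistence at every depth).** *Suppose that*

$$\|b(\sigma')-b(\sigma)\|\le\sum_jJ_j|\sigma'_j-\sigma_j|,\qquad J_j\ge0,\tag{9}$$

*and define*

$$\theta_j=\int\min\{\psi_j(\xi-J_j),\psi_j(\xi+J_j)\}\,d\xi,\qquad\Theta=\prod_j\theta_j .$$

*Then $R(x)\ge\Theta$ for every $U_0$, every centre, every $x$ and every $T_f\ge0$. Consequently,*

$$e^{-\eta}\,\Theta\,C_0(T)\le C(T;T_f)\le e^{\eta}C_0(T).\tag{10}$$

*If each $\psi_j$ is even and non-increasing in $|\xi|$, then $\theta_j=\mathrm{Prob}(|\xi_j|>J_j)$ and the bound $R\ge\Theta$ is attained.*

*Proof.* We prove a slightly more general inequality, which will be needed again. Write $b=b_{\rm n}+b_{\rm f}$, where $b_{\rm n}$ obeys (9) with the sum restricted to a set $\mathcal N$ of "near" units. Split $\delta=\delta_{\rm n}+\delta_{\rm f}$ accordingly. We may assume $\theta_j>0$ on $\mathcal N$.

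Fix $\sigma$. Since $|\sigma_j'-\sigma_j|=-\sigma_j(\sigma_j'-\sigma_j)$, Eq. (3) gives

$$f(x+\delta)\ge f(x+\delta_{\rm f})+\sum_{j\in\mathcal N}J_j\sigma_j(\sigma_j'-\sigma_j).$$

The last sum is linear in $\sigma'-\sigma$, so in (4) it can be absorbed into the random energies. Thus

$$r(\sigma,x;\,b,\xi)\ge r(\sigma,x;\,b_{\rm f},\tilde\xi),$$

where $\tilde\xi_j=\xi_j-J_j\sigma_j$ on $\mathcal N$ and $\tilde\xi_j=\xi_j$ elsewhere.

In the disorder average, change variables from $\xi$ to $\tilde\xi$. Each near unit then carries the weight

$$\psi_j(\tilde\xi_j+J_j\sigma_j)\ge\min\{\psi_j(\tilde\xi_j-J_j),\psi_j(\tilde\xi_j+J_j)\}\equiv\theta_j\tilde\psi_j(\tilde\xi_j).$$

The $\tilde\psi_j$ are probability densities and no longer depend on $\sigma$. Summing over $\sigma$ yields

$$R(x)\ge\Big(\prod_{j\in\mathcal N}\theta_j\Big)R_{\rm f}(x).\tag{11}$$

Here $R_{\rm f}$ is the survival factor for the coupling $b_{\rm f}$, with densities $\tilde\psi_j$ on $\mathcal N$.

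Now take all units as near and $b_{\rm f}=0$. Then $R_{\rm f}=\mathbb E\sum_\sigma p_0(\sigma)=1$, so $R\ge\Theta$. Equation (10) follows from (5) and Result 1.

For even unimodal densities, $\theta_j=2\int_0^\infty\psi_j(\xi+J_j)\,d\xi=\mathrm{Prob}(|\xi_j|>J_j)$. To attain the bound, take $U=0$, $b=\sum_jJ_j\sigma_j$, a TLS with $\Delta=0$, and $T_f\to0$. Each $p_\pm$ concentrates on the configuration $\sigma_j=\mathrm{sign}(\xi_j\pm J_j)$. By the equality case of (8), $R(0)$ is the probability that these two configurations coincide, which is $\Theta$. The absence of ties makes $R$ continuous at $x=0$. In the flat limit, therefore, $C/C_0\to\Theta$ as $T\to0$. ∎

This proves (1). It also identifies the worst case: no cooperative landscape removes excitations more efficiently than independent units in their ground state.

For $\psi_j\propto e^{-|\xi|/W}$ we obtain $\Theta=\exp(-\sum_jJ_j/W)$. For Gaussian disorder of standard deviation $W$ we obtain $\Theta=\prod_j\mathrm{erfc}(J_j/\sqrt2W)$. Both stay positive as $N\to\infty$ whenever $\sum_jJ_j$ converges, however strong the coupling.

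The device of shifting random variables in favour of the selected outcome is borrowed from the analysis of noisy maximization [19]. Comparisons with an isolated spin or bond are known for other observables of random magnets [20].

Elastic couplings decay as $1/r^3$ and are not summable. If the units have bounded density and are numbered by distance from the centre, such couplings are at most $A/j$ for some energy $A$.

**Result 3 (elastic coupling).** *Let $\nu=1$ and $b=\sum_jg_j\sigma_j$, with $|g_j|\le A/j$. Let each $\ln\psi_j$ be Lipschitz with constant $1/W$. Define*

$$\alpha=\frac{2A}{W},\qquad G(\varepsilon)=e^{-3\alpha/2}\Big[1+\frac{4(1+\alpha)A}{\varepsilon}\Big]^{-\alpha}.$$

*For every $U_0$ and $N$, and for $T_f>0$,*

$$R(x)\ge G(2k_BT_f).\tag{12}$$

*For every $T_f\ge0$ and every bounded weight $v\ge0$ with $0<\int v\,dx<\infty$,*

$$\int vR\,dx\ge G(\varepsilon_v)\int v\,dx,\qquad\varepsilon_v=\frac{\int v\,dx}{\sup v}.\tag{13}$$

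*Proof.* Apply (11) with $\mathcal N=\{j\le n\}$ and $J_j=A/j$. Since $\psi_j(\xi\pm J_j)\ge e^{-J_j/W}\psi_j(\xi)$,

$$\prod_{j\le n}\theta_j\ge e^{-(A/W)(1+\ln n)}=(en)^{-\alpha/2}.$$

Next we bound the reorganization energy $\lambda_{\rm f}$ of $b_{\rm f}=\sum_{j>n}g_j\sigma_j$. Let $m_j=\langle\sigma_j\rangle_t$, with the tilt applied to $b_{\rm f}$. The matrix $\partial m_j/\partial\xi_l=\beta\,\mathrm{Cov}_t(\sigma_j,\sigma_l)$ is symmetric, so

$$\frac{d\langle b_{\rm f}\rangle_t}{dt}=\sum_{j>n}g_j\Big[g_j\frac{\partial m_j}{\partial\xi_j}+2\sum_{l>j}g_l\frac{\partial m_j}{\partial\xi_l}\Big].$$

Integration by parts gives $\mathbb E\,\partial m_j/\partial\xi_l=\mathbb E[m_jS_l]$, where $S_l=-\psi_l'(\xi_l)/\psi_l(\xi_l)$. The $S_l$ are independent, have zero mean and obey $|S_l|\le1/W$. Using $|m_j|\le1$ and the Cauchy–Schwarz inequality,

$$\mathbb E\frac{d\langle b_{\rm f}\rangle_t}{dt}\le\frac2W\sum_{j>n}|g_j|\Big(\sum_{l\ge j}g_l^2\Big)^{1/2}\le\frac{2A^2}{W}\sum_{j>n}\big(j-\tfrac12\big)^{-3/2}\le\frac{4A^2}{W\sqrt n}.$$

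In the last two steps, the midpoint value of a convex function was bounded by its integral over a unit interval. Integrating over $-1\le t\le1$ gives

$$\lambda_{\rm f}\le4\alpha A/\sqrt n .$$

This holds at every temperature, whatever the collective response of the units.

Given $\varepsilon>0$, put $z=4(1+\alpha)A/\varepsilon$ and $n=\lceil z^2\rceil\le(1+z)^2$. Then $1-\lambda_{\rm f}/\varepsilon\ge1/(1+\alpha)\ge e^{-\alpha}$, and so

$$(en)^{-\alpha/2}(1-\lambda_{\rm f}/\varepsilon)\ge G(\varepsilon).$$

By (7), $R_{\rm f}\ge1-\lambda_{\rm f}/2k_BT_f$, which gives (12). By (6) and $R_{\rm f}\le1$, we have $\int vR_{\rm f}\ge\int v-\lambda_{\rm f}\sup v$, which gives (13). ∎

To apply this to a TLS, take $v=c=k_By^2\,\mathrm{sech}^2y$, with $y=\sqrt{x^2+\Delta^2}/k_BT$. For $x>0$ we have $d\ln c/dx\ge-2/k_BT$. Integrating outwards from the maximum, for both signs of $x$, gives $\varepsilon_v\ge k_BT$ for every $\Delta$. In the flat limit, therefore,

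$$C_{\rm TLS}(T;T_f)\ge G\big(k_B\max\{T,2T_f\}\big)\,C_{0,\rm TLS}(T).\tag{14}$$

A linear term remains of order $T$ at every $T_f>0$. At $T_f=0$ it is still at least of order $T^{1+\alpha}$.

The power law in (12) cannot be avoided. Take $U=0$, $g_j=A/j$, $\psi_j\propto e^{-|\xi|/W}$ and a TLS with $\Delta=0$. Let $\kappa=k_BT_f/W\le1/2$ and $N\ge\beta A$. Equality in (8) gives $R(0)\le\mathbb E\sum_\sigma\sqrt{p_+p_-}=\prod_j\mathbb EB_j$, where

$$B_j=\frac{\cosh\beta\xi_j}{\sqrt{\cosh\beta(\xi_j+g_j)\cosh\beta(\xi_j-g_j)}}\le\min\{1,\,2e^{-\beta(g_j-|\xi_j|)}\}.$$

Integration gives $\mathbb EB_j\le2^\kappa(1-\kappa)^{-1}e^{-g_j/W}\le8^\kappa e^{-g_j/W}$. We use this for $j\le\beta A$, and $B_j\le1$ otherwise, to find

$$R(0)\le(8k_BT_f/A)^{\alpha/2}.$$

The exponent in (12) is thus within a factor of two of the best possible.

Finally, persistence is not a mere consequence of assuming a broad $\varphi$. The same centres disappear if the slow structure contains a continuous coordinate.

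**Result 4 (disappearance).** *Add a real slow coordinate $u$, equilibrated at $T_f$ and then frozen, and couple a TLS through $b=\gamma u+b_0(\sigma)$ with $\gamma\ne0$. Let $U(\sigma,u)$ be twice continuously differentiable in $u$, with $\partial_u^2U\le K$ and $U/|u|\to\infty$ as $|u|\to\infty$. Put $\lambda_0=2\gamma^2/K$. Then, for $2|x|\le\lambda_0$,*

$$R(x)\le2\exp\Big\{-\beta\Big[\frac{(\lambda_0-2|x|)^2}{4\lambda_0}-\Delta\Big]\Big\}.\tag{15}$$

*Proof.* Sums over $\sigma$ now include an integral over $u$. First let $\Delta=0$ and $x\ge0$, so that $w_+\ge1/2$ and $w_-=w_+e^{-2\beta x}$. A sum of two positive numbers exceeds any weighted geometric mean of them. For $0\le s\le1$, equality in (8) therefore gives

$$\sum r\le2e^{2\beta xs}\sum p_+^{1-s}p_-^{s}=2e^{2\beta xs}\,\frac{Z(1-2s)}{Z(1)^{1-s}Z(-1)^s}.$$

For a density proportional to $e^{-\beta V(u)}$, the Cramér–Rao inequality reads $\mathrm{Var}\,u\ge1/(\beta\langle V''\rangle)$. We apply it at fixed $\sigma$ and note that a variance is at least the mean conditional variance. This gives

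$$(\ln Z)''=\beta^2\,\mathrm{Var}_t\,b\ge\beta\gamma^2/K=\beta\lambda_0/2 .$$

The ratio of partition functions is then at most $e^{-\beta\lambda_0s(1-s)}$. Choosing $s=(\lambda_0-2x)/2\lambda_0$ proves (15) for $\Delta=0$. Negative $x$ follows by exchanging the wells.

Tunnelling lowers $f$ by an amount between $0$ and $\Delta$. By (4), it multiplies $r$ by at most $e^{\beta\Delta}$. ∎

Since $\rho\le R\sup\varphi$, for bounded $\varphi$ all TLS with splitting below $\lambda_0/4$ vanish as $T_f\to0$. Indeed, the bracket in (15) is then at least $\lambda_0/64$. The activation energy has the form found by Marcus for a harmonic medium [21], and related gaps are known for breathing particles [12]. What Result 4 adds is that no anharmonicity or interaction compatible with the curvature bound can refill the gap.

The frozen energies are also essential. For a single free unit with coupling $J$ and $\xi=0$, Eq. (8) at $\Delta=0$ gives $R(0)=\mathrm{sech}^2\beta J$, which again vanishes in Arrhenius fashion. Table 1 collects the cases.

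| Slow structure | Coupling | Survival of symmetric TLS | TLS term at $T_f=0$ |
|---|---|---|---|
| Discrete, frozen random energies | Summable | $\ge\Theta$ (optimal) | $\ge\Theta\,C_0$ |
| Discrete, frozen random energies | $1/r^3$ | $\gtrsim T_f^{\alpha}$ | $\gtrsim T^{\alpha}C_0$ |
| One free unit, no random energy | $J$ | $\mathrm{sech}^2\beta J$ | No linear term |
| Includes a continuous coordinate | $\gamma\neq0$ | $\le2e^{-\beta\lambda_0/4}$ | Gapped |

**Table 1**. Fate of the TLS at low $T_f$, in the flat limit. The third column refers to $x=0$ and negligible $\Delta$.

## 4 Discussion

We begin with the boson peak. Let $\Lambda=e^{2\eta}/\Theta$, using the least favourable values among the centres. By (10), two glasses of the same chemistry differ in non-Debye specific heat by at most a factor $\Lambda$, whatever their fictive temperatures.

Suppose that $C_0/T^3$ at some $T_{BP}$ exceeds its values at $T_1<T_{BP}$ and $T_2>T_{BP}$ by more than this factor. Then $C/T^3$ has a maximum between $T_1$ and $T_2$ at every depth of the landscape. The Debye term only adds a constant and cannot remove it. For elastic coupling to the asymmetry, we apply (13) with $v=\varphi\,c(T_{BP};x)$. The width $\varepsilon_v$ does not depend on $T_f$ or $N$, so in the flat limit a finite fraction of the excess at $T_{BP}$ again survives.

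In Spanish amber, the excess of $C_p/T^3$ over the Debye level at the peak is 33.0 μJ g⁻¹ K⁻⁴ when hyperaged and 45.7 μJ g⁻¹ K⁻⁴ when rejuvenated [6]. Ascribing all of it to local centres requires $\Lambda\ge1.38$ for those centres.

For the TLS, the reported coefficient is 5.8 ± 0.4 μJ g⁻¹ K⁻² in both states [6]. With exponential disorder and $\sum_jJ_j/W+2\eta\lesssim0.07$, Result 2 excludes a change larger than about 7% even after infinite aging. Neither $J_j$ nor $W$ has been measured, so this is a sufficient condition and not a fit. It does show that persistence requires no residual configurational entropy, since (10) holds in a unique ground state. The relation between TLS and entropy proposed in [13] therefore cannot extend to all glasses with frozen chemistry. Our results do not contradict it for liquids without quenched disorder.

The depletion seen in other stable glasses is compatible with Table 1. Breathing radii are annealed continuous coordinates, and swaps in a continuously polydisperse liquid act similarly [12]. Single-component molecular glasses have no frozen covalent network to supply the $\xi_j$. We offer these identifications as an interpretation. They are not derived from the microscopic Hamiltonians of those materials.

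The assumptions set the limits of the results. The bounds concern disorder averages and states described by a fictive temperature. Chemical maturation, which would change $\psi_j$ and $\varphi$, is excluded. The centres interact only through the slow units, so the direct TLS–TLS interaction relevant at millikelvin temperatures is omitted. Only the local-mode part of the boson peak is bounded, and its weight in real glasses is debated [10].

Simulations could test the mechanism directly. One would deeply equilibrate a network with frozen random conformational energies, with and without an added breathing coordinate. For short-range coupling, the TLS density should level off on cooling in its absence and fall at least exponentially in $1/T_f$ in its presence.

## 5 Conclusion

The amber experiments established the persistence of TLS and the boson peak over a 32 K interval of fictive temperature. For model glasses with discrete slow units and frozen chemical disorder, we have proved persistence over the entire range, down to the global minimum and for arbitrary interactions among the units. The bound is optimal for summable couplings with symmetric unimodal disorder, and elastic couplings weaken it by at most a power law.

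Persistence is nevertheless not universal, since one annealed continuous coordinate is enough to open a gap. In these models, the fate of the low-energy excitations depends on which variables are able to age, and stability alone does not decide it.
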